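\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title[Schr\"odinger maximal operators with arbitrary leading form]{Schr\"odinger maximal operators with arbitrary leading form: counterexamples and sharp thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $s(P)$ be the critical Sobolev exponent for the maximal operator of the dispersive equation with real polynomial symbol $P$, of degree $k\ge2$ in $n$ variables. Chu and Pierce proved $s(P)>1/4$ for a special class of rational leading forms, and asked what happens generically. We prove $s(P)\ge 1/4+1/84$ for every leading form that is not a multiple of a power of a linear form. In odd degree we find the exact value $s(P)=1/2$, for every nonsingular leading form with $k\le n$ and for generic leading forms with $k\le 2n-3$. For nonsingular leading forms, $s(P)\to1/2$ as $n\to\infty$, uniformly in the degree. The counterexamples come from Kronecker's theorem and from polynomial curves that osculate the graph of the leading form.
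\end{abstract}

\maketitle

\section{Introduction}

Let $P\in\R[X_1,\dots,X_n]$ have degree $k\ge2$ and leading form $P_k$, and set
\[
T_t^Pf(x)=\frac1{(2\pi)^n}\int_{\R^n}\hat f(\xi)e^{i(x\cdot\xi+tP(\xi))}\,d\xi .
\]
Carleson's problem \cite{Car80} is to decide for which $s$ one has $T_t^Pf\to f$ a.e.\ as $t\to0$ for all $f\in H^s(\R^n)$. Define $s(P)$ to be the infimum of those $s$ for which
\begin{equation}\label{max}
\Big\|\sup_{0<t<1}|T_t^Pf|\Big\|_{L^1(B_n(0,1))}\le C_s\|f\|_{H^s(\R^n)}\qquad\text{for all }f\in H^s(\R^n).
\end{equation}
By standard arguments \cite[Appendix A]{Pie20}, convergence holds for $s>s(P)$ and fails for $s<s(P)$. One always has $s(P)\ge1/4$ \cite{Sjo98}. If $P_k$ is \emph{nonsingular}, meaning that $\nabla P_k\ne0$ on $\C^n\setminus\{0\}$, then local smoothing and the Sobolev embedding in $t$ give $s(P)\le1/2$ \cite{BAD91,RVV06}. For $P=|\xi|^2$ the threshold is $n/(2(n+1))$, by Bourgain \cite{Bou16} and Du and Zhang \cite{DZ19}.

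In higher degree, Chu and Pierce \cite[Theorem 1.1]{CP23} proved
\begin{equation}\label{CP}
s(P)\ge\frac14+\delta(n,k,r),\qquad \delta(n,k,r)=\frac{n-r}{4((k-1)(n-r+1)+1)},
\end{equation}
under three hypotheses. The form $P_k$ has rational coefficients. It is Dwork-regular, which means that its restriction to each coordinate subspace is nonsingular. It has intertwining rank $r$, so that some variable shares monomials with only $r-1$ of the others. A generic form has $r=n$, and then \eqref{CP} gives only $1/4$. Their motivating question was what happens for generic forms.

Our first theorem passes $1/4$ without any of these hypotheses. The number of \emph{essential variables} of $P_k$ is $n_0=n-\dim\{v\in\R^n: v\cdot\nabla P_k\equiv0\}$. Thus $n_0=n$ for nonsingular forms, and $n_0=1$ exactly for multiples of powers of linear forms.

\begin{thm}\label{thmA}
Let $P$ be a real polynomial of degree $k\ge2$ whose leading form has $n_0\ge2$ essential variables. Then
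\[
s(P)\ge\frac14+\begin{cases}1/84,&n_0=2,\\ 1/40,&n_0=3,\\ \dfrac{n_0-3}{12(n_0-1)},&n_0\ge4.\end{cases}
\]
If neither $P_k$ nor $-P_k$ is convex, in particular if $k$ is odd, then $s(P)\ge1/3$.
\end{thm}

The condition $n_0\ge2$ cannot be dropped, since $s(X_1^k)=1/4$ by the one-dimensional theory \cite{KPV91}. In odd degree we can often determine the threshold exactly.

\begin{thm}\label{thmB}
Let $n\ge2$, let $k\ge3$ be odd, and let $P_k$ be nonsingular.
\begin{enumerate}
\item[(a)] If $k\le n$, then $s(P)=1/2$.
\item[(b)] For every $k$, we have $s(P)\ge\frac12-\frac1{n+2}$.
\item[(c)] For $P_k$ outside a proper algebraic subset of the real forms of degree $k$, we have $s(P)=1/2$ if $k\le2n-3$, and $s(P)\ge\frac12-\frac1{4n-2}$ otherwise.
\end{enumerate}
\end{thm}

In the range $5\le k\le n<2k-1$, part (a) uses a recent preprint of Yu \cite{Yu26} on the de Jong--Debarre conjecture. Nothing else in the paper depends on that preprint.

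In every degree, the upper bound $1/2$ is asymptotically sharp.

\begin{thm}\label{thmC}
Let $P_k$ be nonsingular, of any degree $k\ge2$. If $j\ge2$ is an integer and $n\ge j^{3j}$, then $s(P)\ge\frac12-\frac1j$. If $m>k$ is an integer and $n\ge\binom{m+k-1}{m}$, then $s(P)\ge\frac12-\frac k{2m}$.
\end{thm}

By comparison, \eqref{CP} never reaches $\frac14+\frac1{4(k-1)}$. We also improve \eqref{CP} on its own class of forms.

\begin{thm}\label{thmD}
Let $k\ge3$ and let $P$ satisfy the hypotheses of \eqref{CP}. Then $s(P)>\frac14+\delta(n,k,r)$, except possibly when $\pm P_k$ is convex, $r=n-1$, and $(n,k)$ is one of $(2,4)$, $(2,6)$, $(2,8)$, $(2,10)$, $(3,4)$, $(4,4)$.
\end{thm}

\subsection{Relation to previous literature}
The case $r=1$ of \eqref{CP} is due to An, Chu and Pierce \cite{ACP23} and to Eceizabarrena and Ponce-Vanegas \cite{EPV22}. These works adapt Bourgain's example by means of the Weil bound.

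The closest later work is by Chu \cite{Chu26}. Extending the example of \cite{RVV06}, she obtains the necessary conditions $(d-1)/2d$ and $1/2$ for leading forms from which certain monomials are absent, such as $Q_k+X_1Q_{k-1}$ with the $Q_i$ independent of $X_1$. She deduces $s(P)\ge1/3$ for generic binary forms of odd degree and for some partly diagonal forms. Corollary \ref{lines} below is her criterion in coordinate-free form. What is new in Theorem \ref{thmB}, and in the last sentence of Theorem \ref{thmA}, is that the lines required by this criterion exist. The criterion gives nothing beyond $1/4$ for convex forms, which fill an open set in each even degree.

Several ideas come from elsewhere. Luc\`a and Rogers replaced Gauss sums by the density of a linear flow on a torus \cite{LR19a}, and used lattice points on spheres in a related problem \cite{LR19b}. Lemma \ref{kron} is a quantitative Kronecker theorem of a known type; see \cite{GM16}. Lemma \ref{subm} is close to results of Starr \cite{Sta06} and of Beheshti and Riedl \cite{BR21}. Sublattices on which a quadratic form vanishes modulo a prime power, which we use in \S\ref{sec:arith}, appear in the solution of the periodic problem in dimensions $n\geq 2$ \cite{GFT26,CGZ26}.

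\subsection{Further directions}
We do not determine $s(P)$ for generic forms of even degree $k\ge4$, or of odd degree $k>2n-3$. We do not expect the constants in Theorem \ref{thmA} to be optimal. The value $1/2$ is not universal, since a homogeneous symbol with positive definite Hessian away from the origin has $s(P)\le n/(2(n+1))$ \cite{CK18}. It seems plausible that, for nonsingular $P_k$, one has $s(P)=1/2$ only if $P_k$ is affine and nonconstant on some real line. We have not proved this.

\subsection{Notation}
From now on $F=P_k$, and $D^2F$ is its Hessian matrix. We write $A\ll B$ for $|A|\le CB$, with $C$ independent of the large parameter $R$. Euler's identity gives $D^2F(\xi)\xi=(k-1)\nabla F(\xi)$. We define $c_i=c_i(\xi,v)$ by
\[
F(\xi+yv)=c_0+c_1y+\dots+c_ky^k .
\]

\section{Method of proof}

\subsection{Heuristic overview}
Place $\hat f$ near $N$ points $R\xi_\nu$. If for every $x$ some time aligns all $N$ phases, then the maximal function exceeds $\|f\|_2$ by a factor $N^{1/2}$. Kronecker's theorem supplies such a time when the points $(\xi_\nu,F(\xi_\nu))$ lie in a generalized arithmetic progression whose last coordinates are $1/R$-separated.

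If some directional derivative of $F$ is nearly constant at the $\xi_\nu$, each point can be stretched into a segment of length $R^{1/2}$. As in Bourgain's example, this gains another factor $R^{1/4}$. The price is that the separation must now be $R^{-1/2}$.

The progressions will come from polynomial curves close to the graph of $F$. A curve of degree $j$ can in general have contact of order $2j$ with the relevant curve on the graph, and this yields exactly $1/4$. One more order of contact yields a power gain. We show that this extra order is always available with $j=1$, $2$ or $3$.

\subsection{Outline of the paper}
Section \ref{sec:red} makes this reduction rigorous. Theorem \ref{thmA} is proved in \S\ref{sec:all}, Theorems \ref{thmB} and \ref{thmC} in \S\ref{sec:nonsing}, and Theorem \ref{thmD} in \S\ref{sec:arith}. Section \ref{sec:ex} contains examples.

\section{Reducing the maximal operator to a separation condition}\label{sec:red}

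\subsection{Aligning the phases}

\begin{lemma}\label{kron}
Let $\omega_1,\dots,\omega_d\in\R$, let $N_1,\dots,N_d\ge1$ be integers, and let $\Delta>0$. Suppose that $|\sum a_i\omega_i|\ge\Delta$ for all nonzero $a\in\Z^d$ with $|a_i|\le N_i$. Then for all $\beta\in\R^d$ and $T_0\in\R$ there is $T$ with
\[
|T-T_0|\ll_d\Delta^{-1},\qquad \operatorname{dist}(\beta_i+T\omega_i,2\pi\Z)\ll_d N_i^{-1}\quad(1\le i\le d).
\]
\end{lemma}

\begin{proof}
Let $K_N(\theta)$ be the multiple of $|\sum_{l=1}^N\sin(\frac{\pi l}{N+1})e^{il\theta}|^2$ with mean $1$. By Parseval, $K_N(\theta)|1-e^{i\theta}|^2$ has mean $O(N^{-2})$. Both functions are trigonometric polynomials of degree at most $N$. Fix a Schwartz function $\chi\ge0$ with $\int\chi=1$ and $\hat\chi$ supported in $(-1,1)$. With $\theta_i=\beta_i+T\omega_i$, put
\[
w(T)=\Delta\chi(\Delta(T-T_0))\prod_iK_{N_i}(\theta_i),\qquad E(T)=\Delta^2(T-T_0)^2+\sum_iN_i^2|1-e^{i\theta_i}|^2 .
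\]
Expand the trigonometric polynomials in $w$ and $wE$. Each nonconstant term has frequency at least $\Delta$ in absolute value. It therefore integrates to zero, because $\chi(y)$ and $y^2\chi(y)$ have Fourier support in $(-1,1)$. Hence $\int w=1$ and $\int wE\ll_d1$, so $E(T)\ll_d1$ for some $T$.
\end{proof}

\begin{prop}\label{main}
Fix $d\ge1$, and let $W=R$ or $W=R^{1/2}$. Suppose that for a sequence of $R\to\infty$ there are $L_1,\dots,L_d\ge1$, a set $\cA\subseteq\Z^d\cap\prod[-L_i,L_i]$, vectors $\alpha_0,\dots,\alpha_d\in\R^n$ and reals $\omega_0,\dots,\omega_d$ such that, with $\xi_\nu=\alpha_0+\sum\nu_i\alpha_i$:
\begin{enumerate}
\item[(i)] $|\xi_\nu|\ll1$ and $F(\xi_\nu)=\omega_0+\sum\nu_i\omega_i+O(R^{-1})$ for all $\nu\in\cA$;
\item[(ii)] $|\sum_{i=1}^d a_i\omega_i|\ge W^{-1}\log R$ for all nonzero $a\in\Z^d$ with $|a_i|\le L_i\log R$;
\item[(iii)] if $W=R^{1/2}$, then $u\cdot\nabla F(\xi_\nu)=1+O(R^{-1/2})$ for all $\nu\in\cA$, with $u\in\R^n$ fixed.
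\end{enumerate}
If $|\cA|R/W\gg R^{2\sigma}$ with $\sigma>0$, then $s(P)\ge\sigma$.
\end{prop}

\begin{proof}
Let $\cB=B_n(0,1)$ if $W=R$, and $\cB=B_n(0,1)+\{\lambda u:|\lambda|\le R^{1/2}\}$ otherwise. The measure and the diameter of $\cB$ are comparable to $R/W$. For $\nu\ne\nu'$, conditions (i) and (ii) give
\[
|\xi_\nu-\xi_{\nu'}|\gg|F(\xi_\nu)-F(\xi_{\nu'})|\gg W^{-1}\log R.
\]
So the sets $R\xi_\nu+\cB$ are disjoint for large $R$. Let $\hat f$ be the indicator function of their union. Then $\|f\|_{H^s}\ll R^s(|\cA||\cB|)^{1/2}$ for $s\ge0$.

Let $c>0$ be a small constant, and let $|x|\le c$. If $W=R$, put $\theta_0=c$. If $W=R^{1/2}$, require also $x\cdot u\le-c|u|/2$, and put $\theta_0=-x\cdot u$. Apply Lemma \ref{kron} with $\beta_i=Rx\cdot\alpha_i$, $T_0=R\theta_0$, $N_i=\lfloor L_i\log R\rfloor$ and $\Delta=W^{-1}\log R$. Write the resulting $T$ as $R\theta$, so that $\theta=\theta_0+O(W/(R\log R))$, and set $t=\theta/R^{k-1}\in(0,1)$.

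For $\zeta\in\cB$ we have $|\zeta|^2\ll R$. The lower order terms of $P$ contribute $O(tR^{k-1})$ to the phase. Hence
\[
x\cdot(R\xi_\nu+\zeta)+tP(R\xi_\nu+\zeta)=\big(Rx\cdot\xi_\nu+TF(\xi_\nu)\big)+\zeta\cdot\big(x+\theta\nabla F(\xi_\nu)\big)+O(c).
\]
By (i), the first bracket is $Rx\cdot\alpha_0+T\omega_0+\sum\nu_i(\beta_i+T\omega_i)+O(c)$. The sum is within $O(1/\log R)$ of $2\pi\Z$. The second term is $O(c+1/\log R)$: this is clear for $|\zeta|\le1$, and for $\zeta=\lambda u$ it equals $\lambda(\theta-\theta_0+O(cR^{-1/2}))$ by (iii).

For small $c$ and large $R$, the phase is therefore within $1$ of a constant modulo $2\pi$ on the support of $\hat f$. Thus $|T_t^Pf(x)|\gg|\cA||\cB|$ for all $x$ in a fixed set of positive measure. This contradicts \eqref{max} for $0\le s<\sigma$, and hence for all $s<\sigma$.
\end{proof}

The hypotheses involve only $F$. They may be verified on any linear subspace, in any linear coordinates, and for $-F$ in place of $F$. Below, $\epsilon>0$ is arbitrarily small, and we let $\epsilon\to0$ at the end of each proof.

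\subsection{Three sources of progressions}

\begin{cor}[cf.\ {\cite[Theorem 1.2]{Chu26}}]\label{lines}
Let $2\le J\le k$. Suppose that $c_1\ne0$ and $c_2=\dots=c_J=0$ at some real $(\xi,v)$. Then $s(P)\ge J/(2(J+1))$, and $s(P)\ge1/2$ if $J=k$.
\end{cor}

\begin{proof}
Let $\rho=R^{-1/(J+1)}$, or $\rho=1$ if $J=k$, and let $h=R^{\epsilon-1}$. Apply Proposition \ref{main} with $W=R$, $d=1$, $\omega_1=c_1h$, and $\xi_\nu=\xi+\nu hv$ for $1\le\nu\le\rho/h$.
\end{proof}

\begin{cor}\label{curves}
Let $\gamma(y)=\sum_{i=0}^j\gamma_iy^i$ be a polynomial curve in $\R^n$. Suppose that, as $y\to0$,
\[
F(\gamma(y))=\sum_{i=0}^j\tau_iy^i+O(y^{2j+1}),\qquad u\cdot\nabla F(\gamma(y))=1+O(y^{j+1}),
\]
where $\tau_1\cdots\tau_j\ne0$. Then $s(P)\ge\frac14+\frac1{4j(2j+1)}$.
\end{cor}

\begin{proof}
Take $W=R^{1/2}$, $\rho=R^{-1/(2j+1)}$, $h=R^{-1/(2j)+\epsilon}$ and $L=\rho/h$. Let $\cA=\{(l,l^2,\dots,l^j):1\le l\le L\}$, $L_i=L^i$, $\alpha_i=\gamma_ih^i$ and $\omega_i=\tau_ih^i$. Conditions (i) and (iii) are immediate.

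For (ii), let $i$ be the least index with $a_i\ne0$. Then $|a_i\omega_i|\gg h^i$. If $i<j$, the later terms total $O(\rho^{i+1}\log R)$, which is $o(h^i)$ because $\rho L^{j-1}$ is a negative power of $R$. So the sum is $\gg h^j=R^{-1/2+j\epsilon}$ in absolute value. Finally, $|\cA|\gg R^{1/(2j(2j+1))-\epsilon}$.
\end{proof}

Call $\theta\in\R^m$ \emph{Diophantine} if $|a\cdot\theta|\gg_\eta|a|^{1-m-\eta}$ for all nonzero $a\in\Z^m$ and each $\eta>0$. By the Borel--Cantelli lemma, these vectors form a cone of full measure.

\begin{cor}\label{spaces}
Let $j\ge2$. Suppose that for some real vectors $\xi,v_1,\dots,v_m$,
\[
F\Big(\xi+\sum y_iv_i\Big)=F(\xi)+\theta\cdot y+Q_2(y)+\dots+Q_j(y)+O(|y|^{j+1}),
\]
where $\theta$ is Diophantine and each $Q_i$ is a rational form of degree $i$, possibly zero. Put $\kappa=2+\dots+j$.
\begin{enumerate}
\item[(a)] We have $s(P)\ge\frac j{2(j+1)}(1-\frac\kappa m)$.
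\item[(b)] If $j=k$, then $s(P)\ge\frac12(1-\frac km)$.
\item[(c)] If $j=2$ and $u\cdot\nabla F(\xi+\sum y_iv_i)=1+O(|y|^2)$ for some $u$, then $s(P)\ge\frac14+\frac1{12}(1-\frac2m)$.
\end{enumerate}
\end{cor}

\begin{proof}
Take $W=R$ in (a) and (b), and $W=R^{1/2}$ in (c). Take $\rho=R^{-1/(j+1)}$ in (a) and (c), and $\rho=1$ in (b). Let $L=\lfloor(W\rho)^{1/m-\epsilon}\rfloor$ and $y=\rho\nu/L$, with $\nu\in\Z^m\cap[1,L]^m$.

Since each $Q_i(\nu)$ takes $O(L^i)$ values, $Q_2(y)+\dots+Q_j(y)$ takes $O(L^\kappa)$ values. In case (b) it takes $O(L^k)$ values, being a bounded rational number with a fixed denominator $O(L^k)$. Let $\cA$ be its largest level set. Then (i) holds with $\alpha_i=\rho v_i/L$ and $\omega_i=\rho\theta_i/L$. The sums in (ii) are $\gg\rho L^{-m-\eta}$ for every $\eta>0$, which suffices. In case (c), condition (iii) holds because $\rho^2\le R^{-1/2}$.
\end{proof}

\section{Arbitrary forms: proof of Theorem \ref{thmA}}\label{sec:all}

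We restrict $F$ to a complement of $\{v:v\cdot\nabla F\equiv0\}$, and so assume that $n=n_0\ge2$.

\subsection{Reduction to convex forms}
Suppose that $D^2F$ is indefinite at some point. It is then indefinite at a nearby point $\xi$ with $\nabla F(\xi)\ne0$. The null vectors of an indefinite quadratic form span $\R^n$, so there is $v$ with $c_2=0$ and $c_1\ne0$. Corollary \ref{lines} gives $s(P)\ge1/3$, which exceeds the other bounds in the theorem.

This case occurs whenever $F$ has a real zero $\xi^0\ne0$. Indeed, $F$ is nonconstant on some line $\eta+\R\xi^0$, so
\[
F(z_1\xi^0+z_2\eta)=az_1^{k-l}z_2^l+O(z_2^{l+1}),\qquad a\ne0,\quad 1\le l<k.
\]
At $(1,z_2)$ this binary form has Hessian determinant $-a^2l(k-l)(k-1)z_2^{2l-2}+O(z_2^{2l-1})$, which is negative for small $z_2\ne0$.

In the remaining case we may assume that $F>0$ away from the origin and that $D^2F$ is nowhere indefinite. Since $\xi^TD^2F(\xi)\xi=k(k-1)F(\xi)>0$, the form $F$ is convex. It is not affine on any line, so it is strictly convex and $\nabla F$ is a bijection of $\R^n$. By Sard's theorem, $\det D^2F\not\equiv0$. We keep these assumptions for the rest of the section.

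\subsection{At least four variables}
Fix $\xi$ with $D^2F(\xi)$ positive definite. Fix $u$, not parallel to $\xi$, with $u\cdot\nabla F(\xi)=1$. Let $\Pi$ be the orthogonal complement of $u$ with respect to $D^2F(\xi)$. By Euler's identity, $\nabla F(\xi)$ does not annihilate $\Pi$. After a suitable rotation, a $D^2F(\xi)$-orthonormal basis $v_1,\dots,v_{n-1}$ of $\Pi$ therefore has $(v_i\cdot\nabla F(\xi))_i$ Diophantine. Corollary \ref{spaces}(c) applies with $Q_2=|y|^2/2$ and $m=n-1$, and gives the stated bound.

\subsection{Osculating curves for binary forms}
Let $n=2$. Let $v_0,w$ be linearly independent, and let $\Gamma(\mu)$ be a smooth curve with $\nabla F(\Gamma(\mu))=v_0+\mu w$ near $\mu=0$. Put $X(\mu)=w\cdot\Gamma(\mu)$, assume $X'(0)\ne0$, and write
\[
X(\mu)=X(0)+X'(0)(\mu+e_2\mu^2+e_3\mu^3+\cdots).
\]

\begin{lemma}\label{osc}
Let $A=1+\cdots$ and $B=y+\cdots$ be polynomials in $y$ of degree at most $j-1$. Suppose that $\mu(y)=B(y)/A(y)$ satisfies
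\begin{equation}\label{contact}
\mu(y)+e_2\mu(y)^2+e_3\mu(y)^3+\dots=\int_0^yA+O(y^{2j}).
\end{equation}
Suppose also that the Taylor coefficients of $F(\Gamma(\mu(y)))$ of orders $1,\dots,j$ are nonzero. Then $s(P)\ge\frac14+\frac1{4j(2j+1)}$.
\end{lemma}

\begin{proof}
Change $\mu(y)$ by $O(y^{2j})$ so that $X(\mu(y))=X(0)+X'(0)\int_0^yA$ exactly. The function $Y=F(\Gamma)-v_0\cdot\Gamma$ satisfies $dY/d\mu=\mu X'(\mu)$. Hence $dY/dy=X'(0)B+O(y^{2j})$, so $Y$ is a polynomial in $y$ of degree at most $j$, up to $O(y^{2j+1})$.

Let $\gamma(y)$ be the Taylor polynomial of degree $j$ of $\Gamma=\Gamma(\mu(y))$. Then $\gamma-\Gamma=O(y^{j+1})$ and $w\cdot(\gamma-\Gamma)=0$, so
\[
F(\gamma)=F(\Gamma)+v_0\cdot(\gamma-\Gamma)+O(y^{2j+2})=Y+v_0\cdot\gamma+O(y^{2j+2}).
\]
Choose $u$ with $u\cdot v_0=1$ and $u\cdot w=0$. Then $u\cdot\nabla F(\gamma)=1+O(y^{j+1})$, and Corollary \ref{curves} applies.
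\end{proof}

\subsection{Binary forms with positive definite Hessian}\label{sec:nondeg}
Suppose that $D^2F$ is positive definite on $\R^2\setminus\{0\}$. We show that $s(P)\ge\frac14+\frac1{40}$.

The inverse of $\nabla F$ is smooth away from the origin and homogeneous of degree $1/(k-1)$. For any independent $v_0,w$, the curve $\Gamma$ is thus defined on all of $\R$, and $X'>0$. The function $X$ increases from $-\infty$ to $\infty$; let $\mu_1$ be its zero. The function $\psi=(X')^{-1/3}$ is the restriction to the line $v_0+\R w$ of a smooth positive homogeneous function of degree $\frac{k-2}{3(k-1)}$.

If $k>2$, it follows that $\psi\to\infty$ and $\psi'\to0$ as $\mu\to\pm\infty$. Replacing $w$ by $-w$ if necessary, assume that $\psi'(\mu_1)\le0$. Then $\psi'$ attains a positive maximum on $(\mu_1,\infty)$. If $k=2$, then $\psi$ is constant. In both cases we may translate $\mu$ so that
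\[
X(0)>0,\qquad\psi'(0)\ge0,\qquad\psi''(0)=0.
\]
The last two conditions say that $e_2\le0$ and $e_3=\frac89e_2^2$.

Take $j=2$, $B=y$ and $A=1+ay$, where $a=\frac23e_2$. The left side of \eqref{contact} is
\[
y+(e_2-a)y^2+(a^2-2ae_2+e_3)y^3+O(y^4)=y+\tfrac a2y^2+O(y^4),
\]
as required. Differentiating $kF(\Gamma)=(v_0+\mu w)\cdot\Gamma$ gives $(k-1)\,dF(\Gamma)/d\mu=X$. So the coefficients of $y$ and $y^2$ in $(k-1)F(\Gamma(\mu(y)))$ are $X(0)$ and $\frac12X'(0)-aX(0)$. Both are positive, and Lemma \ref{osc} applies.

\subsection{Three variables}
It suffices to find a plane on which \S\ref{sec:nondeg} applies. Consider the semialgebraic set
\[
Z=\{(\xi,v):F(\xi)=1,\ |v|=1,\ D^2F(\xi)v=0\}.
\]
By Euler's identity, $\ker D^2F(\xi)$ lies in the tangent plane of the surface $F=1$. The kernel is nonzero on a subset of the surface of dimension at most $1$. It is the whole tangent plane at only finitely many points, since otherwise $\nabla F$ would be constant along an arc. Hence $\dim Z\le1$.

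The planes in $\R^3$ form a two-dimensional family, so some plane is not spanned by any pair in $Z$. As $D^2F$ is positive semidefinite, the restriction of $F$ to that plane has positive definite Hessian away from the origin.

\subsection{Binary forms with a degenerate Hessian}
For the remaining binary forms we use cubic curves. Take $j=3$ and
\[
A=1+ay+by^2,\qquad B=y+(a+m)y^2,\qquad b=-p-am,
\]
with real parameters $a,m,p$. Then $B/A=y+my^2+py^3+m_4y^4+m_5y^5+\cdots$, where $m_4=-ap-bm$ and $m_5=-am_4-bp$. Condition \eqref{contact} reads
\begin{gather*}
m+e_2=a/2,\qquad p+2e_2m+e_3=b/3,\qquad m_4+e_2(m^2+2p)+3e_3m+e_4=0,\\
m_5+2e_2(m_4+mp)+3e_3(p+m^2)+4e_4m+e_5=0.
\end{gather*}
The first equation determines $a$. The others become
\begin{align}
4p+2m^2+8e_2m+3e_3&=0,\label{E1}\\
-mp+2m^3+3e_2m^2+3e_3m+e_4&=0,\label{E2}\\
p^2+p(4m^2+8e_2m+3e_3)-4m^4-4e_2m^3+3e_3m^2+4e_4m+e_5&=0.\label{E3}
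\end{align}
Use \eqref{E1} to eliminate $p$. Four times \eqref{E2} is then
\[
C(m):=10m^3+20e_2m^2+15e_3m+4e_4=0.
\]
Subtracting $(m+\frac45e_2)C(m)$ from \eqref{E3} leaves
\[
\Phi:=e_5-\tfrac{16}5e_2e_4-\tfrac{27}{16}e_3^2-\tfrac{63}4\phi(\phi+e_3)=0,\qquad\text{where }\phi=m^2+\tfrac43e_2m.
\]
If $8e_2^2<9e_3$, then $C'>0$. In that case $C$ has a unique real root $m$, and $m$, $p$, $\Phi$ are continuous functions of $e_2,\dots,e_5$. Moreover \eqref{contact} is solvable when $\Phi=0$.

\begin{lemma}\label{model}
Fix $0<q\le1/3$. For $0<E\le(1-q)/2$, let $e_2=E$ and $e_{i+1}=\frac{i-q}{i+1}e_i$ for $i\ge2$. Then $8e_2^2<9e_3$. We have $\Phi>0$ for small $E$, and $\Phi<0$ for $E=(1-q)/2$. Whenever $\Phi=0$, we have $mp\ne0$.
\end{lemma}

\begin{proof}
The first claim is $8E<3(2-q)$, which holds. As $E\to0$, the equation $C(m)=0$ gives $m=O(E^{1/3})$. Hence $\Phi=e_5+O(E^{4/3})>0$.

Now let $E=(1-q)/2$. Put $D=(1-q)(2+q)\ge14/9$ and $V=1+2q\le5/3$, so that $V^2=9-4D$. Substituting $m=\omega-\frac23e_2$ gives
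\[
C=10\omega^3+\tfrac56D\omega+\tfrac1{27}DV,\qquad \Phi=\frac{D(48-23D)}{2880}-\tfrac78D\omega^2-\tfrac{63}4\omega^4.
\]
At $\omega=-0.042V$ we have $C/V\ge0.002D-0.00075V^2>0$. So the root satisfies $\omega<-0.042V$, and hence $\frac78\omega^2>4.4V^2/2880$. The inequality $48-23D\le4.4(9-4D)$ is equivalent to $D\ge14/9$. Therefore $\Phi<0$.

Finally suppose that $\Phi=0$. We have $m\ne0$ because $e_4\ne0$. Suppose that $p=0$. Subtracting $m$ times \eqref{E1} from \eqref{E2} gives $e_4=5e_2m^2$, that is, $m^2=(2-q)(3-q)/60$. Adding $2m^2$ times \eqref{E1} to \eqref{E3} gives
\[
0=12e_2m^3+9e_3m^2+4e_4m+e_5=e_2m^2(32m+10-4q).
\]
Thus $(5-2q)^2/256=((5-2q)^2-1)/240$. This forces $(5-2q)^2=16$, which is false for $q\le1/3$.
\end{proof}

Now suppose that $D^2F(\xi^0)v=0$, with $F(\xi^0)=1$ and $v\ne0$. The vectors $\xi^0,v$ form a basis. By Euler's identity and convexity, in this basis
\[
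F(\xi)=\xi_1^k+a_0\xi_1^{k-2l}\xi_2^{2l}+O(\xi_2^{2l+1}),\qquad a_0>0,\quad l\ge2.
\]
Hence, for suitable constants $\kappa_1,\kappa_2>0$,
\[
F(1+\kappa_1\eta^lz_1,\kappa_2\eta z_2)=1+k\kappa_1\eta^lz_1+\eta^{2l}G_\eta(z),\qquad G_0(z)=\frac{z_1^2}2+\frac{z_2^{2l}}{2l},
\]
where $G_\eta(z)$ is a polynomial in $(z,\eta)$. For $\beta>0$ and small $\eta\ge0$, define $z(\mu)$ near $(0,1)$ by $\nabla G_\eta(z(\mu))=(\beta\mu,1-\mu)$. By the inverse function theorem it is smooth in $(\mu,\beta,\eta)$.

For $\eta>0$ this is a curve $\Gamma$ as in Lemma \ref{osc}. In the rescaled coordinates it has $v_0=(k\kappa_1\eta^l,\eta^{2l})$ and $w=\eta^{2l}(\beta,-1)$, which are independent. Its numbers $e_i$ are the normalized Taylor coefficients of $\beta z_1(\mu)-z_2(\mu)$, so they extend continuously to $\eta=0$. At $\eta=0$ we have $z(\mu)=(\beta\mu,(1-\mu)^q)$ with $q=1/(2l-1)\le1/3$. The $e_i$ are then those of Lemma \ref{model}, with
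\[
E=\frac{q(1-q)}{2(\beta^2+q)}.
\]

By that lemma there are $0<\beta_1<\beta_2$ at which $\Phi$ has opposite signs when $\eta=0$. The same holds for all small $\eta>0$, so $\Phi$ vanishes at some $\beta(\eta)\in[\beta_1,\beta_2]$. Compactness and the last claim of Lemma \ref{model} show that the corresponding $m$ and $p$ are bounded away from zero as $\eta\to0$. The Taylor coefficients of $F(\Gamma(\mu(y)))$ of orders $1,2,3$ are
\[
k\kappa_1\eta^l\big(\beta(\eta)\cdot(1,m,p)+o(1)\big).
\]
They are nonzero for a sufficiently small fixed $\eta$. Lemma \ref{osc} gives $s(P)\ge\frac14+\frac1{84}$, and Theorem \ref{thmA} is proved.

\section{Properties of nonsingular forms}\label{sec:nonsing}

In this section $F$ is nonsingular, so $s(P)\le1/2$.

\subsection{Prescribing Taylor coefficients}

\begin{lemma}\label{subm}
Let $m\ge1$, $1\le J\le k$ and $D=\binom{m+J-1}m$. Write $F(\xi+\sum_{i=1}^my_iv_i)=\sum_\alpha c_\alpha y^\alpha$. There is an algebraic set $\Sigma\subseteq(\C^n)^{m+1}$ of codimension at least $n-D+1$, invariant under rescaling each of $\xi,v_1,\dots,v_m$, outside which the map $(c_\alpha)_{1\le|\alpha|\le J}$ is a submersion.
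\end{lemma}

\begin{proof}
Write $\nabla F(\xi+\sum y_iv_i)=\sum_\beta g_\beta y^\beta$. Let $\Sigma$ be the set where the $D$ vectors $g_\beta$ with $|\beta|\le J-1$ are linearly dependent. The gradient of $c_\alpha$ with respect to $v_i$ is $g_{\alpha-\mathbf e_i}$, read as zero if $\alpha_i=0$. So a linear relation among the differentials $dc_\alpha$ gives one among these $g_\beta$, and the map is a submersion off $\Sigma$.

Fix a nonzero $\lambda\in\C^D$ and consider the cone $\Sigma_\lambda=\{\sum\lambda_\beta g_\beta=0\}$. On the $n$-dimensional subspace where $v_i=z_i\xi$ for all $i$, we have
\[
\sum_\beta\lambda_\beta g_\beta=\Big(\sum_\beta\lambda_\beta\frac{(k-1)!}{\beta!\,(k-1-|\beta|)!}z^\beta\Big)\nabla F(\xi).
\]
Choose $z$ so that the scalar factor is nonzero. By nonsingularity, $\Sigma_\lambda$ meets this subspace only at the origin, so it has codimension at least $n$. Taking the union over $[\lambda]\in\PP^{D-1}$ proves the lemma.
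\end{proof}

\subsection{Proof of Theorem \ref{thmC}}
If $n\ge D$, then $\Sigma$ is a proper algebraic subset, so it omits a real point. The real values of $(c_\alpha)_{1\le|\alpha|\le J}$ then contain an open set. In particular we can make the linear coefficients Diophantine and the others rational.

With $J=k$, Corollary \ref{spaces}(b) gives the second claim. For the first, take $m=j^3$ and $J=\min(j,k)$, so that $D\le(m+1)^{j-1}\le j^{3j}$. Apply Corollary \ref{spaces}(a), noting that $Q_i=0$ for $i>k$ and that $\kappa/m\le1/j$. This gives $s(P)\ge\frac12(1-\frac1j)^2\ge\frac12-\frac1j$.

\subsection{Real lines in odd degree}
Let $k$ be odd and $2\le J\le k$. Put $a=\lfloor J/2\rfloor$ and $b=J-1-a$. The polynomial $c_i$ has degree $k-i$ in $\xi$ and degree $i$ in $v$. So $a$ of the functions $c_2,\dots,c_J$ are odd in $\xi$ and even in $v$, and the other $b$ are even in $\xi$ and odd in $v$.

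For real subspaces $U,V$, these functions form a section of a vector bundle over $\PP(U)\times\PP(V)$. Its top Stiefel--Whitney class is $x^ay^b$ in the mod $2$ cohomology ring $\mathbb F_2[x,y]/(x^{\dim U},y^{\dim V})$. If this class is nonzero, the section has a zero.

\begin{lemma}\label{top}
Suppose also that $J\le n$. Let $\Sigma\subseteq\C^n\times\C^n$ be an algebraic set of codimension at least $J$, invariant under rescaling each factor. Then $c_2=\dots=c_J=0$ has a real solution outside $\Sigma$.
\end{lemma}

\begin{proof}
The set $\Sigma$ defines a subvariety of $\PP^{n-1}\times\PP^{n-1}$ of codimension greater than $a+b$. Since $\mathrm{GL}_n\times\mathrm{GL}_n$ acts transitively, a generic translate of $\PP^a\times\PP^b$ misses it. Real matrices are Zariski dense, so the translate can be taken to come from real subspaces $U,V$ of dimensions $a+1$ and $b+1$. For these, $x^ay^b\ne0$.
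\end{proof}

\subsection{Proof of Theorem \ref{thmB}}
Suppose first that $n\ge2J-1$. With $m=1$, the set $\Sigma$ of Lemma \ref{subm} has codimension at least $n-J+1\ge J$. Lemma \ref{top} gives a real solution of $c_2=\dots=c_J=0$ at which $(c_1,\dots,c_J)$ is a submersion. A nearby real solution then has $c_1\ne0$, and Corollary \ref{lines} applies. Taking $J=\min(k,\lfloor(n+1)/2\rfloor)$ proves (b) for $n\ge3$, and proves (a) for $n\ge2k-1$. For $n=2$, part (b) follows from Theorem \ref{thmA}.

For the rest of (a), Bertini's theorem lets us restrict $F$ to a real subspace of dimension $k$ on which it is nonsingular. So assume that $n=k$.

If $k=3$, the smooth cubic curve $F=0$ has infinitely many real points and finitely many flexes. Let $v$ be a real point that is not a flex, and let $\xi$ be another real point of its tangent line. Then $c_3=c_2=0$ and $c_1\ne0$.

If $k\ge5$, we use the following theorem of Yu \cite{Yu26}, which comprises the critical case of the de Jong--Debarre conjecture and the Beheshti--Starr bound.
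\begin{quote}
\emph{If $N\ge3$, the lines on a smooth complex hypersurface of degree at least $N$ in $\PP^N$ form a family of dimension at most $N-3$.}
\end{quote}
We claim that $\Sigma=\{c_1=\dots=c_k=0\}\subseteq\C^{2k}$ has dimension at most $k$. There are three kinds of pairs $(\xi,v)\in\Sigma$.
\begin{itemize}
\item Dependent pairs have $v=0$, or else $F(v)=0$ and $\xi\in\C v$. They form a set of dimension at most $k$.
\item Independent pairs with $F(\xi)=0$ span a line on $\{F=0\}\subset\PP^{k-1}$. They form a set of dimension at most $(k-4)+4$.
\item For an independent pair with $F(\xi)=\xi_0^k\ne0$, the points $(\xi_0,\xi)$ and $(0,v)$ span a line on the smooth hypersurface $\{F=X_0^k\}\subset\PP^k$. This line determines $v$ up to scaling and confines $\xi$ to a two-dimensional space. Such pairs form a set of dimension at most $(k-3)+3$.
\end{itemize}
This proves the claim. Lemma \ref{top} with $J=k$ gives a real solution of $c_2=\dots=c_k=0$ with $c_1\ne0$, and (a) follows from Corollary \ref{lines}.

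For (c), let $J=\min(k,2n-2)$, so that $a+1\le n$ and $b+2\le n$. Let $U$ and $V$ be spanned by the first $a+1$ and the first $b+2$ coordinate vectors. Adjoin the equation $\xi\cdot v=0$, which is odd in both variables. The top Stiefel--Whitney class becomes $x^ay^b(x+y)=x^ay^{b+1}\ne0$. So for every $F$, the system $c_2=\dots=c_J=0$ has a solution in the set $\mathcal Y$ of orthonormal pairs in $U\times V$.

We have $\dim\mathcal Y\le a+b=J-1$. At each point of $\mathcal Y$, the equations $c_1=\dots=c_J=0$ are $J$ independent linear conditions on $F$. The forms that satisfy them somewhere on $\mathcal Y$ therefore make up a semialgebraic set of positive codimension, which lies in a proper algebraic subset. For all other forms our solution has $c_1\ne0$, and Corollary \ref{lines} gives (c).

\section{The arithmetic contribution: proof of Theorem \ref{thmD}}\label{sec:arith}

Under the hypotheses of \eqref{CP} with $r<n$, take a variable $\xi_1$ that shares monomials with only $r-1$ others, and set those others equal to zero. The form becomes $a\xi_1^k+Q(\eta)$, where $a\ne0$ and $Q$ is a nonsingular rational form in $m=n-r$ variables.

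\begin{prop}\label{split}
For such a form, if $m\ge2$ and $M=3m+\lfloor m/2\rfloor$, then
\[
s(P)\ge\frac14+\frac M{4((k-1)M+3k+1)}.
\]
\end{prop}

\begin{proof}
Rescale $\eta$ so that $Q$ has integer coefficients, and put $g=\lfloor m/2\rfloor$. The map $\nabla Q$ is finite, so we can fix $b_0\in\Z^m$ with $\det D^2Q(b_0)\ne0$.

Let $p$ be a large prime modulo which $(-1)^g\det D^2Q(b_0)$ is a square. Then $D^2Q(b_0)$ has Witt index $g$ over $\mathbb F_p$, and its isotropic vectors span $\mathbb F_p^m$. So it has a totally isotropic subspace of dimension $g$ that is not annihilated by $\nabla Q(b_0)$. Let $\Lambda\subseteq\Z^m$ be the preimage of this subspace, of index $p^{m-g}$. The sublattice
\[
\Lambda_0=\{\mu\in\Lambda:\nabla Q(b_0)\cdot\mu\equiv0\bmod p^2\}
\]
has index $p^2$ in $\Lambda$ and contains $p^2\Z^m$. It therefore has $O(p^{M-2+m\epsilon})$ points with $|\mu|\le p^{4+\epsilon}$.

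Choose a prime $q\asymp p^{M-2+(m+1)\epsilon}$, and note that $M-2\ge5$. The partial derivatives of $Q$ are linearly independent, also modulo $q$. So for $0<|\mu|\le p^{4+\epsilon}$, the polynomial $b\mapsto\nabla Q(b)\cdot\mu$ is nonzero modulo $q$. It vanishes at a proportion at most $(k-1)/q$ of the residues $b$. By the union bound and the Chinese remainder theorem, there is $b\equiv b_0\bmod p^2$ with $|b|\ll p^2q$ such that
\begin{equation}\label{nozero}
\nabla Q(b)\cdot\mu\not\equiv0\bmod p^2q\qquad\text{for all }\mu\in\Lambda\text{ with }0<|\mu|\le p^{4+\epsilon}.
\end{equation}

Let $\lambda_1,\dots,\lambda_m$ be a reduced basis of $\Lambda$, so that $|\lambda_i|\ll p$ and $\prod|\lambda_i|\asymp p^{m-g}$. Consider the $\asymp p^M$ vectors $\mu=\sum\nu_i\lambda_i$ with $1\le\nu_i\le L_i:=p^4/|\lambda_i|$. By isotropy,
\[
Q(b+pq\mu)=Q(b)+pq\big(\nabla Q(b)\cdot\mu+p^2q\,\nu_{m+1}\big)
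\]
for an integer $\nu_{m+1}$ depending on $\mu$. Let $L_{m+1}\geq1$ bound these integers in absolute value.

Put $N=p^5q$, and apply Proposition \ref{main} to the bounded frequencies $(1,(b+pq\mu)/N)$. We take $d=m+1$, $\alpha_{m+1}=0$, $u=(1/(ak),0)$ and
\[
\omega_i=pqN^{-k}\,\nabla Q(b)\cdot\lambda_i\quad(1\le i\le m),\qquad\omega_{m+1}=p^3q^2N^{-k},\qquad W=R^{1/2}=\frac{p^\epsilon N^k}{pq}.
\]
Conditions (i) and (iii) hold with no error. By \eqref{nozero}, each sum in (ii) is a nonzero integer multiple of $pqN^{-k}$, so (ii) holds. Since $W=p^{(k-1)M+3k+1+O(\epsilon)}$, the proposition follows.
\end{proof}

We can now prove Theorem \ref{thmD}. Write $\delta=\delta(n,k,r)$, and recall that $n_0=n$.

If $k=3$, use Theorem \ref{thmB}(a) for $n\ge3$, and Theorem \ref{thmA} for $n=2$, where $\delta\le1/20$. If $k\ge4$, then $\delta<1/12$, so Theorem \ref{thmA} settles every case in which neither $F$ nor $-F$ is convex. It also settles $r=n$, where $\delta=0$.

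If $m=n-r\ge2$, the bound in Proposition \ref{split} exceeds $\frac14+\delta$ exactly when $k\lfloor m/2\rfloor>m$. This holds for $k\ge4$.

There remains the convex case with $n-r=1$. Here $k\ge4$ is even and $\delta=1/(4(2k-1))$. The gains in Theorem \ref{thmA} are $1/84$, $1/40$, $1/36$ and at least $1/24$, for $n=2$, $3$, $4$ and $n\ge5$ respectively. They exceed $\delta$ outside the six listed pairs.

\section{Diagonal forms: examples and remarks}\label{sec:ex}

Let $F=X_1^k+\dots+X_n^k$. For odd $k\le n$, Theorem \ref{thmB} gives $s(P)=1/2$; the previous lower bound was $1/3$ \cite{Chu26}, or \eqref{CP} where that is larger. For $n<k$ this form is not affine and nonconstant on any line, because $X^{k-1}Y$ is not a sum of fewer than $k$ powers of linear forms \cite{CCG12}. So the range in Theorem \ref{thmB}(a) is the largest that Corollary \ref{lines} can give for all nonsingular forms.

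For this diagonal form and any $k\ge2$, we also have
\begin{equation}\label{diag}
s(P)\ge\frac14+\frac{n-1}{4(n+2k-3)}.
\end{equation}
To see this, let $L$ be large and take distinct primes $q_2,\dots,q_n\asymp L^{1+\epsilon}$. Put $h=L^{-1}q_2^{2/k-1}$, and use the bounded frequencies with $\xi_1=1$ and $\xi_i=hq_i^{-2/k}(1+q_i\nu_i)$, where $1\le\nu_i\le L$. Then
\[
F(\xi)=\text{constant}+h^k\Big(k\sum_{i\ge2}\frac{\nu_i}{q_i}+z\Big),\qquad z=z(\nu)\in\Z.
\]
Treat $z$ as an extra coordinate, as in the proof of Proposition \ref{split}. The sums in (ii) are then nonzero integer multiples of $h^k/(q_2\cdots q_n)$. So Proposition \ref{main} applies with $W=R^{1/2}=L^{n+2k-3+O(\epsilon)}$ and $|\cA|\gg L^{n-1}$, which proves \eqref{diag}. For $k=2$ this is Bourgain's exponent. For $n,k\ge3$ it exceeds the exponent of \cite{ACP23}.

\begin{thebibliography}{KPV91}

\bibitem[ACP23]{ACP23} C. An, R. Chu and L. B. Pierce, Counterexamples for high-degree generalizations of the Schr\"odinger maximal operator, \emph{IMRN} (2023), no. 10, 8371--8418.

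\bibitem[BAD91]{BAD91} M. Ben-Artzi and A. Devinatz, Local smoothing and convergence properties of Schr\"odinger type equations, \emph{J. Funct. Anal.} 101 (1991), 231--254.

\bibitem[Bou16]{Bou16} J. Bourgain, A note on the Schr\"odinger maximal function, \emph{J. Anal. Math.} 130 (2016), 393--396.

\bibitem[BR21]{BR21} R. Beheshti and E. Riedl, Linear subspaces of hypersurfaces, \emph{Duke Math. J.} 170 (2021); arXiv:1903.02481.

\bibitem[Car80]{Car80} L. Carleson, Some analytic problems related to statistical mechanics, \emph{Lecture Notes in Math.} 779, Springer, 1980, 5--45.

\bibitem[CCG12]{CCG12} E. Carlini, M. V. Catalisano and A. V. Geramita, The solution to the Waring problem for monomials and the sum of coprime monomials, \emph{J. Algebra} 370 (2012), 5--14.

\bibitem[CGZ26]{CGZ26} X. Cen, X. Gao and J. Zhang, A sharp regularity threshold for Schr\"odinger maximal estimates on standard tori, arXiv:2609.29047.

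\bibitem[Chu26]{Chu26} R. Chu, Counterexamples for generalizations of the non-elliptic Schr\"odinger maximal operator, arXiv:2608.30048.

\bibitem[CK18]{CK18} C.-H. Cho and H. Ko, Pointwise convergence of the fractional Schr\"odinger equation in $\R^2$, arXiv:1809.03246.

\bibitem[CP23]{CP23} R. Chu and L. B. Pierce, Generalizations of the Schr\"odinger maximal operator: building arithmetic counterexamples, arXiv:2309.05872.

\bibitem[DZ19]{DZ19} X. Du and R. Zhang, Sharp $L^2$ estimates of the Schr\"odinger maximal function in higher dimensions, \emph{Ann. of Math.} 189 (2019), 837--861.

\bibitem[EPV22]{EPV22} D. Eceizabarrena and F. Ponce-Vanegas, Pointwise convergence over fractals for dispersive equations with homogeneous symbol, \emph{J. Math. Anal. Appl.} 515 (2022), 126385.

\bibitem[GFT26]{GFT26} I. Gottlieb Fenves and J. Tan, Sharp lower bounds for the periodic maximal Schr\"odinger operator in higher dimensions, arXiv:2609.32090.

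\bibitem[GM16]{GM16} S. M. Gonek and H. L. Montgomery, Kronecker's approximation theorem, \emph{Indag. Math.} 27 (2016), 506--523.

\bibitem[KPV91]{KPV91} C. E. Kenig, G. Ponce and L. Vega, Oscillatory integrals and regularity of dispersive equations, \emph{Indiana Univ. Math. J.} 40 (1991), 33--69.

\bibitem[LR19a]{LR19a} R. Luc\`a and K. M. Rogers, A note on pointwise convergence for the Schr\"odinger equation, \emph{Math. Proc. Cambridge Philos. Soc.} 166 (2019), 209--218.

\bibitem[LR19b]{LR19b} R. Luc\`a and K. M. Rogers, Average decay of the Fourier transform of measures with applications, \emph{J. Eur. Math. Soc.} 21 (2019), 465--506.

\bibitem[Pie20]{Pie20} L. B. Pierce, On Bourgain's counterexample for the Schr\"odinger maximal function, \emph{Quart. J. Math.} 71 (2020), 1309--1344.

\bibitem[RVV06]{RVV06} K. M. Rogers, A. Vargas and L. Vega, Pointwise convergence of solutions to the nonelliptic Schr\"odinger equation, \emph{Indiana Univ. Math. J.} 55 (2006), 1893--1906.

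\bibitem[Sj\"o98]{Sjo98} P. Sj\"olin, A counter-example concerning maximal estimates for solutions to equations of Schr\"odinger type, \emph{Indiana Univ. Math. J.} 47 (1998), 593--599.

\bibitem[Sta06]{Sta06} J. M. Starr, Fano varieties and linear sections of hypersurfaces, arXiv:math/0607133.

\bibitem[Yu26]{Yu26} C. Yu, Dimensions of Fano schemes of lines on hypersurfaces, arXiv:2610.38812.

\end{thebibliography}

\end{document}
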